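Claude

*Autonomous unpublished manuscript*

*Mathematical Physics / Physique mathématique*

# Exact solution of the Ising chain with equal couplings of arbitrary range

**Abstract.** Let
$$Z_L:=\sum_{\sigma\in\{\pm1\}^{\mathbb Z/L\mathbb Z}}\exp\Big(K\sum_i\sum_{r=1}^R\sigma_i\sigma_{i+r}+H\sum_i\sigma_i\Big).$$
We solve this model for every range $R$, every coupling $K$ and every field $H$. The $2^R$ eigenvalues of its transfer matrix are given by the solutions of $R$ explicit quadratic equations. For $K<0$ the free energy is expressed by real Bethe roots. For $K>0$ it is the sum of an explicit series, which also determines the distribution of the Lee–Yang zeros.

**Résumé.** Nous résolvons, en champ quelconque, la chaîne d'Ising dont les spins interagissent de façon égale jusqu'à une distance arbitraire $R$. Le spectre de la matrice de transfert est décrit par $R$ équations quadratiques. Nous en déduisons l'énergie libre dans les cas ferromagnétique et antiferromagnétique.

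## Abridged version

We want to compute $Z_L$ and $f:=\lim_{L\to\infty}L^{-1}\log Z_L$. This is the one-dimensional case of the equivalent neighbour model of Domb and Dalton [4]. Ising [6] solved the case $R=1$, and the case $R=2$ is also classical (see [13]). When $R\to\infty$ with $KR>0$ fixed, one obtains mean field theory, as in Lebowitz and Penrose [8]. For the ranges in between, the available exact method is to diagonalize a transfer matrix whose order grows exponentially with $R$ (Dobson [3]). As far as we know, no solution valid for all $R$ has been given.

We show that the transfer matrix belongs to a commuting family of six-vertex type, for every $R$. Throughout, $K\ne0$ and
$$q:=e^{4K},\qquad \zeta:=e^{-2H},\qquad z:=\zeta q^{-R}.$$

**Theorem.** – *The congruence*
$$t(u)\,t(u/q)\equiv\zeta\,(1-qu)^R(1-u/q)^{R+1}\pmod{(1-u)^R}$$
*has exactly $2^R$ solutions of the form $t(u)=1+\zeta+t_1u+\dots+t_Ru^R$, counted with multiplicity. For every $L\ge1$,*
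$$Z_L=e^{(KR+H)L}\sum_t\Big(\frac{t(1)}{(1-q)^R}\Big)^L .$$

We then evaluate the dominant term. For $K<0$, it is given by the unique solution of a system of Bethe equations in an explicit real domain, with an error that decreases exponentially in the number of roots. For $K>0$, it is given by a series in $1/\cosh^2H$ that converges geometrically for all real $H$, including $H=0$. In both cases $R$ enters the equations only as an exponent.

The tools come from the theory of integrable lattice models: the Lax matrix of Bazhanov and Stroganov [2], the quantum determinant [7], Baxter's equation [1], and the convexity argument of Yang and Yang [14]. Quadratic equations of the above kind describe the spectra of quantum spin chains in the method of separation of variables of Sklyanin [12] and of Maillet and Niccoli [10]. Baxter's equation was solved order by order for the exclusion process by Prolhac and Mallick [11]. What is new here is that these tools apply to the classical chain of range $R$. The link is a Lax matrix that counts the down spins among the last $R$ sites.

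## 1. Quantum algebra

We first recall two known identities, with proofs in our normalization. All matrices act on row vectors. Let $X$ and $S$ be the matrices indexed by $N\in\mathbb Z$ whose nonzero entries are $X_{N,N}=q^N$ and $S_{N,N+1}=1$. Thus $SX=qXS$. For complex $\alpha,\beta,\gamma,\delta$, put
$$\mathcal L(u):=\begin{pmatrix}\gamma+u\delta X&u(\alpha+\beta X)S\\(\gamma+\delta X)S^{-1}&u\alpha+\beta X\end{pmatrix},$$
with rows and columns labelled $0,1$. For two such $2\times2$ matrices we write $(A\otimes B)_{aa',bb'}:=A_{ab}B_{a'b'}$, and we order the pairs as $00,10,01,11$. Finally, let $\Omega(u,v)$ be the block diagonal matrix $\kappa\oplus r\oplus\kappa$, where
$$\kappa:=u-qv,\qquad r:=\begin{pmatrix}(1-q)v&u-v\\q(u-v)&(1-q)u\end{pmatrix}.$$
It is invertible when $(u-qv)(v-qu)\neq0$.

**Theorem (Bazhanov–Stroganov).** –
$$\big(\mathcal L(u)\otimes\mathcal L(v)\big)\,\Omega(u,v)=\Omega(u,v)\,\big(\mathcal L(v)\otimes\mathcal L(u)\big).$$

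*Proof.* – The entry $(aa',bb')$ of $\mathcal L(u)\otimes\mathcal L(v)$ is a polynomial in $X$ followed by $S^{b+b'-a-a'}$. We omit this last factor and cut the matrix into blocks of sizes $1,2,1$. The four corner entries are symmetric in $u$ and $v$. With $J(u,v):=\begin{pmatrix}0&v\\qu&0\end{pmatrix}$, the other five blocks are
$$\begin{aligned}
\text{top:}&\quad(\alpha+\beta X)\big[\gamma\,(u,v)+\delta uvX\,(q,1)\big],\\
\text{bottom:}&\quad(\gamma+\delta X)\big[\alpha\,(u,v)+q^{-1}\beta X\,(q,1)\big],\\
\text{left:}&\quad(\gamma+\delta X)\big[\gamma\,(1,1)^{\mathsf T}+q^{-1}\delta X\,(v,qu)^{\mathsf T}\big],\\
\text{right:}&\quad(\alpha+\beta X)\big[\alpha uv\,(1,1)^{\mathsf T}+\beta X\,(v,qu)^{\mathsf T}\big],\\
\text{centre:}&\quad\alpha\gamma\,(1,1)^{\mathsf T}(u,v)+q^{-1}\beta\delta X^2\,(v,qu)^{\mathsf T}(q,1)\\
&\qquad+X(\beta\gamma+uv\alpha\delta)\,I+X(\alpha\delta+q^{-1}\beta\gamma)\,J(u,v).
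\end{aligned}$$
All scalar coefficients here are symmetric in $u$ and $v$. The theorem therefore follows from the five identities
$$(u,v)\,r=\kappa\,(v,u),\qquad(q,1)\,r=\kappa\,(q,1),\qquad J(u,v)\,r=r\,J(v,u),$$
$$r\,(1,1)^{\mathsf T}=\kappa\,(1,1)^{\mathsf T},\qquad r\,(u,qv)^{\mathsf T}=\kappa\,(v,qu)^{\mathsf T}.\qquad\square$$

**Corollary (quantum determinant).** – *Let $c:=(0,1,-q,0)^{\mathsf T}$. Then*
$$\big(\mathcal L(u)\otimes\mathcal L(u/q)\big)\,c=X\,(1-u/q)(\beta\gamma-u\alpha\delta)\,c .$$

*Proof.* – For $v=u/q$, the rows $(u,v)$ and $(q,1)$ annihilate $(1,-q)^{\mathsf T}$, and $J(u,v)$ multiplies this column by $-u$. It remains to insert this in the blocks above. $\square$

We need two special cases. The *counter* has parameters $(\alpha,\beta,\gamma,\delta)=(-\varepsilon z,z,1,0)$, where $\varepsilon$ is an auxiliary parameter:
$$\mathcal L_0(u):=\begin{pmatrix}1&uz(X-\varepsilon)S\\S^{-1}&z(X-u\varepsilon)\end{pmatrix}.$$
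The *site* has parameters $(-q,q,1,-q)$. In this case the states $N=0$ and $N=-1$ span an invariant subspace, to which we restrict. We label these states by $\eta=-N\in\{0,1\}$ and write $E_{\eta\eta'}$ for the matrix units. The Lax matrix becomes
$$\ell(u):=\begin{pmatrix}(1-qu)E_{00}+(1-u)E_{11}&(1-q)uE_{10}\\(1-q)E_{01}&q(1-u)E_{00}+(1-qu)E_{11}\end{pmatrix}.$$

**Lemma.** – *We have $\ell(1)_{ab}=(1-q)E_{ba}$, and every column of $\ell(1)\otimes\ell(1/q)$ is a multiple of $c$.*

*Proof.* – The first assertion is immediate. Moreover,
$$\ell(1/q)=(1-q)\begin{pmatrix}-E_{11}/q&E_{10}/q\\E_{01}&-E_{00}\end{pmatrix}.$$
Hence the rows $00$ and $11$ of $\ell(1)\otimes\ell(1/q)$ vanish. Apart from the factor $(1-q)^2$, the entries of row $10$ in the columns $b0$ and $b1$ are $-E_{b1}/q$ and $E_{b0}/q$. Those of row $01$ are $E_{b1}$ and $-E_{b0}$. $\square$

## 2. Linear algebra

For a word $\eta=\eta_1\cdots\eta_R\in\{0,1\}^R$, let $|\eta|:=\eta_1+\dots+\eta_R$. Let $T_\varepsilon$ be the matrix indexed by these words whose only possibly nonzero entries are
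$$(T_\varepsilon)_{\eta,\;\eta_2\cdots\eta_R0}=1,\qquad(T_\varepsilon)_{\eta,\;\eta_2\cdots\eta_R1}=z\,(q^{|\eta|}-\varepsilon),$$
and put $T:=T_0$. The substitution $\sigma_i=1-2\eta_i$ gives
$$Z_L=e^{(KR+H)L}\sum_{\eta\in\{0,1\}^{\mathbb Z/L\mathbb Z}}\prod_i\big(z\,q^{\eta_{i-1}+\dots+\eta_{i-R}}\big)^{\eta_i}=e^{(KR+H)L}\operatorname{tr}T^L.\tag1$$

In this section $z$ and $\varepsilon$ are complex, and $\zeta=zq^R$. We also introduce complex numbers $\xi_1,\dots,\xi_R$, which will eventually be equal to $1$. Let $U\subset\mathbb C^{R+2}$ be the set of $(\xi,z,\varepsilon)$ such that $\xi_i\ne0$ and $\xi_i\ne q\xi_j$ for all $i,j$. Since $q\neq1$, it is a connected open set that contains the points with $\xi=(1,\dots,1)$. Put
$$P(u):=\prod_{i=1}^R(1-\xi_iu),\qquad a(u):=P(qu),\qquad d(u):=\zeta\,(1-u)P(u).$$

Take $R$ sites and one counter, acting on different tensor factors, and define
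$$M(u):=\ell_R(\xi_Ru)\cdots\ell_1(\xi_1u)\,\mathcal L_0(u).$$
The entry $M_{ab}(u)$ changes $N-|\eta|$ by $b-a$, where $N$ is the state of the counter. Hence $M_{00}(u)+M_{11}(u)$ preserves the subspace $N=|\eta|$. We denote its restriction by $\mathbf t(u)$. It is a matrix indexed by $\{0,1\}^R$.

**Proposition.** –

(i) *The matrices $\mathbf t(u)$ commute with one another.*

(ii) *The polynomial $\mathbf t(u)$ has degree at most $R+1$. Its constant term is the scalar $1+\zeta$, and its coefficient of $u^{R+1}$ is the scalar $(-1)^{R+1}\varepsilon\zeta\,\xi_1\cdots\xi_R$.*

(iii) *We have $\mathbf t(u)\,\mathbf t(u/q)\equiv a(u)\,d(u/q)\pmod{P(u)}$.*

(iv) *If all $\xi_i=1$, then $\mathbf t(1)=(1-q)^R\,T_\varepsilon$.*

*Proof.* – (i) Entries of different factors of $M$ commute. So $M(u)\otimes M(v)$ is the ordered product of the matrices $\ell_i(\xi_iu)\otimes\ell_i(\xi_iv)$ and $\mathcal L_0(u)\otimes\mathcal L_0(v)$. Since $\Omega$ is homogeneous in $(u,v)$, the theorem of Section 1 applies to each of them with the same $\Omega(u,v)$. For generic $u,v$, it follows that $M(u)\otimes M(v)$ and $M(v)\otimes M(u)$ are conjugate by a matrix with scalar entries. We take the trace over the four indices.

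(ii) The constant term of $\mathcal L(u)$ is lower triangular, with diagonal $(\gamma,\beta X)$. Its coefficient of $u$ is upper triangular, with diagonal $(\delta X,\alpha)$. The two extreme coefficients of $\mathbf t(u)$ are thus $1+zq^Rq^{N-|\eta|}$ and $-\varepsilon z\prod_i(-q\xi_i)$.

(iii) Choose a basis of $\mathbb C^4$ that begins with $c$. By the corollary, every factor of $M(u)\otimes M(u/q)$ becomes block triangular, with diagonal blocks of sizes $1$ and $3$. The product of the blocks of size $1$ is
$$z\,q^N(1-u/q)\prod_{i=1}^Rq^{1-\eta_i}(1-\xi_iu/q)(1-q\xi_iu).$$
For $N=|\eta|$, this equals $a(u)d(u/q)$. By the lemma, the block of size $3$ of the $i$-th site is divisible by $1-\xi_iu$. The product of the blocks of size $3$ is therefore divisible by $P(u)$. We take the trace again.

(iv) Since $\ell(1)_{ab}=(1-q)E_{ba}$, the entry $(a,b)$ of $\ell_R(1)\cdots\ell_1(1)$ sends $\eta$ to $(1-q)^R$ times the word $\eta_2\cdots\eta_Ra$ if $b=\eta_1$, and to zero otherwise. The counter then contributes $1$ if $a=0$, and $z(q^{|\eta|}-\varepsilon)$ if $a=1$. $\square$

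Let us call *solution* a polynomial
$$t(u)=1+\zeta+t_1u+\dots+t_Ru^R+(-1)^{R+1}\varepsilon\zeta\,\xi_1\cdots\xi_R\,u^{R+1}$$
with complex coefficients such that
$$t(u)\,t(u/q)\equiv a(u)\,d(u/q)\pmod{P(u)}.\tag2$$
Taking the remainder modulo $P$ turns (2) into $R$ quadratic equations in $t_1,\dots,t_R$. Multiplicities refer to this system.

**Theorem.** – *At every point of $U$ there are exactly $2^R$ solutions, counted with multiplicity. For all $v\in\mathbb C$ and $L\ge1$,*
$$\operatorname{tr}\mathbf t(v)^L=\sum_tt(v)^L.\tag3$$

*Proof.* – The homogeneous parts of degree two of our equations say that $P(u)$ divides $s(u)s(u/q)$, where $s(u):=t_1u+\dots+t_Ru^R$. If this holds, we can write $P=P_1P_2$, where both $P_1(u)$ and $P_2(qu)$ divide $s(u)$. By the definition of $U$, the polynomials $u$, $P_1(u)$ and $P_2(qu)$ are pairwise coprime. Their product has degree $R+1$, so $s=0$.

The system thus has no solution at infinity, and Bézout's theorem gives $2^R$ solutions. For the same reason, the solutions stay bounded on compact subsets of $U$. They form a branched covering of $U$, so the right side of (3) is holomorphic on $U$ (see [5, Chapter 5]). The left side is a polynomial in the parameters. Since $U$ is connected, it is enough to prove (3) on a nonempty open subset.

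Take a point of $U$ with $z=0$ and with distinct $\xi_i$. The second column of $\mathcal L_0$ then vanishes, so only the first row of $\ell_R\cdots\ell_1$ contributes to $\mathbf t(u)$. In each term of this row, the matrix index starts at $0$ and passes through the sites $R,R-1,\dots,1$. A step $0\to1$ of the index changes $\eta_i$ from $1$ to $0$, and a step $1\to0$ does the opposite. These steps alternate, beginning with the first kind. Hence $\sum_ii\eta_i$ decreases strictly unless the index is always $0$. It follows that $\mathbf t(u)$ is triangular, with diagonal entries
$$\prod_{i=1}^R\big(1-q^{1-\eta_i}\xi_iu\big),\qquad\eta\in\{0,1\}^R.$$
These $2^R$ polynomials are distinct. So some $\mathbf t(u_0)$ has simple spectrum at our point, and therefore in a neighbourhood of it.

In this neighbourhood, by (i), all the $\mathbf t(u)$ are diagonal in a common basis. Their diagonal entries are $2^R$ distinct polynomials in $u$, and by (ii) and (iii) these are solutions. They are consequently all the solutions, each with multiplicity one. This proves (3). $\square$

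From now on all $\xi_i=1$, so that
$$a(u)=(1-qu)^R,\qquad d(u)=\zeta\,(1-u)^{R+1}.$$

**Corollary.** – *The eigenvalues of $T_\varepsilon$, with their algebraic multiplicities, are the numbers $t(1)/(1-q)^R$, where $t$ runs over the solutions.*

*Proof.* – By (iv) and (3), the two families have the same power sums. $\square$

Together with (1), the case $\varepsilon=0$ is the theorem of the abridged version. For example, take $R=2$, $q=1/4$ and $H=0$. Elimination in (2) gives $(\lambda^2-3\lambda-6)(\lambda^2+\lambda+6)=0$ for $\lambda=16\,t(1)/9$, and this is the characteristic equation of $T$.

## 3. Statistical mechanics

It remains to find the dominant eigenvalue. If $z>0$ and $\varepsilon<\min(1,q^R)$, then $T_\varepsilon$ is nonnegative and all entries of $T_\varepsilon^R$ are positive. By the Perron–Frobenius theorem, $T_\varepsilon$ has a simple positive eigenvalue $\Lambda_\varepsilon$ that exceeds all the others in modulus. We write $\Lambda:=\Lambda_0$, so that
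$$f=KR+H+\log\Lambda .$$
The function $f$ is real analytic and even in $H$. At $z=0$, the eigenvalues of $T_\varepsilon$ are $1,0,\dots,0$.

We construct solutions in Baxter's form [1].

**Lemma.** – *Let $\rho$ be a rational function without zeros or poles on $[0,\infty)$, with $\rho(0)=1$. Suppose that*
$$t(u):=a(u)\rho(u)+\frac{d(u)}{\rho(qu)}\tag4$$
*is a polynomial of degree at most $R+1$, whose coefficient of $u^{R+1}$ is $(-1)^{R+1}\varepsilon\zeta$. Then $t$ is a solution, and $t(1)/(1-q)^R=\rho(1)$.*

*Proof.* – We have $t(0)=1+\zeta$. Both $d(u)$ and $a(u/q)$ are divisible by $(1-u)^R$. Modulo this power, $t(u)\equiv a(u)\rho(u)$ and $t(u/q)\equiv d(u/q)/\rho(u)$. $\square$

We begin with $K<0$, that is, $0<q<1$. By symmetry we may assume $H\ge0$.

**Corollary (antiferromagnet).** – *Let $K<0$, $H\ge0$ and $n>R$. The equations*
$$\zeta\,\frac{(1+y_j)^{R+1}}{(1+qy_j)^R}=\frac1q\prod_{l\ne j}\frac{y_l-y_j/q}{y_l-qy_j}\qquad(1\le j\le n)\tag5$$
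*have exactly one solution in positive numbers with $y_j<qy_{j+1}$ for $1\le j<n$. Put*
$$f_n:=KR+H+\sum_{j=1}^n\log\frac{y_j+1/q}{y_j+1}.$$
*Then $0\le f-f_n\le-\log(1-q^{n-R})$. In particular, $f=\lim f_n$.*

*Proof.* – Write $y_j=e^{s_j}$ and $b:=\log(1/q)$. Choose functions $V_j$ on $\mathbb R$, and define $\Phi$ on $[b,\infty)$, by
$$V_j'(s)=\log\frac{\zeta q^{2j-1}(1+e^s)^{R+1}}{(1+qe^s)^R},\qquad\Phi(s):=\sum_{m\ge1}\frac{q^{-m}-q^m}{m^2}\,e^{-ms}.$$
Each $V_j$ has a positive second derivative. It tends to $+\infty$ at both ends, because $\zeta q^{2j-1}<1$. The function $\Phi$ is continuous, nonnegative and convex, and
$$-\Phi'(s)=\phi(s):=\log\frac{1-qe^{-s}}{1-e^{-s}/q},$$
which tends to $+\infty$ as $s\downarrow b$. Therefore
$$\mathcal Y(s_1,\dots,s_n):=\sum_jV_j(s_j)+\sum_{j<l}\Phi(s_l-s_j)$$
is strictly convex and attains its minimum on the set where all $s_{j+1}-s_j\ge b$. At a boundary point of this set, its derivative in the direction $(1,2,\dots,n)$ is $-\infty$. So $\mathcal Y$ has exactly one critical point in the interior. By the implicit function theorem, this point depends continuously on $\zeta\in(0,1]$.

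The factor of index $l$ in (5) equals $e^{-\phi(s_l-s_j)}$ if $l>j$, and $q^{-2}e^{\phi(s_j-s_l)}$ if $l<j$. Thus (5) says exactly that $\partial\mathcal Y/\partial s_j=0$. This proves existence and uniqueness.

Now let $Q(u):=\prod_j(1+u/y_j)$ and $\rho(u):=Q(u/q)/Q(u)$. Equations (5) state that $a(u)Q(u/q)+d(u)Q(qu)$ vanishes at every zero of $Q$. Hence (4) is a polynomial of degree $R+1$, with leading coefficient $(-1)^{R+1}q^n\zeta$. By the lemma and the corollary of Section 2,
$$\rho(1)=\prod_j\frac{y_j+1/q}{y_j+1}$$
is an eigenvalue of $T_\varepsilon$ for $\varepsilon=q^n$.

Since $\rho(1)>1$, this eigenvalue is $\Lambda_\varepsilon$ when $\zeta$ is small. The set of $\zeta\in(0,1]$ for which $\rho(1)=\Lambda_\varepsilon$ is closed by continuity, and open because $\Lambda_\varepsilon$ is simple. It is therefore the whole interval. Finally, $(1-q^{n-R})\,T\le T_\varepsilon\le T$ entry by entry, which gives $(1-q^{n-R})\Lambda\le\Lambda_\varepsilon\le\Lambda$. $\square$

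For a rational function $F$, let $[F]_+$ denote the sum of the terms in $u,u^2,u^3,\dots$ of its Laurent expansion at infinity. We apply this operation coefficientwise to power series in $z$.

**Corollary (fugacity expansion).** – *For either sign of $K$, the Taylor series of $\Lambda$ at $z=0$ is $\rho(1)$, where $\rho\in\mathbb R[u][[z]]$ is the unique solution of*
$$\rho(u)=1+z\left[\frac{(u-1)^{R+1}}{(u-1/q)^R}\cdot\frac1{\rho(qu)}\right]_+.\tag6$$

*Proof.* – Equation (6) determines each coefficient of $\rho$ from the preceding ones, and it gives $\rho(0)=1$. Put $G(u):=(u-1)^{R+1}/(u-1/q)^R$, so that $d=-zaG$. Formula (4) becomes
$$t(u)=a(u)\Big(\rho(u)-\frac{zG(u)}{\rho(qu)}\Big).$$
The coefficient of each power of $z$ in $t$ is a polynomial in $u$. By (6) it is $O(u^R)$ at infinity. The computation of the lemma now shows that $t$ is a solution for $\varepsilon=0$ with coefficients in $\mathbb C[[z]]$, and that $t(1)/(1-q)^R=\rho(1)$.

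By Section 2, the polynomial $\det\big((1-q)^{-R}t(1)\,I-T\big)$ in $z,t_1,\dots,t_R$ vanishes at every complex solution of (2). By the Nullstellensatz, a power of it lies in the ideal generated by these equations. Since $\mathbb C[[z]]$ is a domain, we obtain $\det(\rho(1)I-T)=0$. At $z=0$ we have $\rho(1)=1$, which is a simple root. There is only one power series root with this constant term, namely $\Lambda$. $\square$

The coefficient of $z^m$ in $\rho$ has degree at most $m$ in $u$, whatever the range. The first terms are
$$\Lambda=1+z-R(1-q)\,z^2+\Big(R(1-q)+\Big(R^2+(1+q)\tbinom R2\Big)(1-q)^2\Big)z^3+\cdots .$$
With $\rho$ given by (6) and $z=\zeta q^{-R}$, define numbers $c_m$ by the identity of formal series in $\zeta$
$$\log\frac{\rho(1)}{1+\zeta}=-\sum_{m\ge1}\frac{c_m}{2m}\,w^m,\qquad w:=\frac{4\zeta}{(1+\zeta)^2}.\tag7$$
For instance,
$$c_1=\frac{1-q^{-R}}2,\qquad c_2=\frac{3-4q^{-R}+\big(1-2R(q-1)\big)q^{-2R}}8 .$$

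For $K>0$, the Lee–Yang theorem [9] states that the polynomial $\operatorname{tr}T^L$ in $\zeta$ has all its zeros on the unit circle. We take $L>2R$ and denote these zeros by $e^{i\theta_1},\dots,e^{i\theta_L}$.

**Corollary (ferromagnet).** – *Let $K>0$. As $L\to\infty$, the empirical distribution of the numbers $\cos^2(\theta_k/2)$ converges to the probability measure on $[0,1]$ with moments $c_m$. There is $\omega=\omega(K,R)<1$ such that $0\le c_m\le\omega^m$ for all $m$. For every real $H$,*
$$f=KR+\log(2\cosh H)-\sum_{m\ge1}\frac{c_m}{2m\,\cosh^{2m}H}.\tag8$$

*Proof.* – The polynomial $\operatorname{tr}T^L$ has real coefficients and constant term $1$. Moreover,
$$(1-\zeta e^{i\theta})(1-\zeta e^{-i\theta})=(1+\zeta)^2\big(1-w\cos^2(\theta/2)\big).$$
For small complex $\zeta$, and also for $0\le\zeta<1$, this gives
$$\frac1L\log\operatorname{tr}T^L=\log(1+\zeta)-\sum_{m\ge1}\frac{c_{m,L}}{2m}\,w^m,\qquad c_{m,L}:=\frac1L\sum_k\cos^{2m}(\theta_k/2).$$
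On a small disc around $\zeta=0$, the eigenvalue $\Lambda$ is close to $1$ and the others are close to $0$. There the left side converges uniformly to $\log\Lambda$. By (7) and the preceding corollary, $c_{m,L}\to c_m$ for every $m$. This proves the convergence of the distributions.

Since $0\le c_{m,L}\le1$, we may pass to the limit for $0<\zeta<1$, where $w=1/\cosh^2H<1$. This proves (8) for $H>0$, and by symmetry for $H<0$.

Finally, $f-\log(2\cosh H)$ is even and analytic at $H=0$, so it is an analytic function of $\tanh^2H=1-w$ there. The series $\sum c_mw^m/(2m)$ thus continues analytically through $w=1$. Its coefficients are nonnegative, so by Pringsheim's theorem its radius of convergence exceeds $1$. The limiting measure is therefore supported in some interval $[0,\omega]$ with $\omega<1$. This gives the bound on $c_m$, and (8) extends to $H=0$ by continuity. $\square$

For $R=1$, comparison with Ising's formula gives $c_m=\binom{2m}m\big((1-1/q)/4\big)^m$, in agreement with the values of $c_1$ and $c_2$ above.
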